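\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\def\ex{{\rm ex}}
\def\F{\mathbb{F}}

\begin{document}

\title{Patterns of bounded row weight in tall matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zero-one matrix has {\em row weight} at most $t$ if none of its rows has more than $t$ ones. Let $\ex(m,n,A)$ be the largest number of ones in an $m\times n$ zero-one matrix with no ordered copy of such a pattern $A$. Janzer, Janzer, Magnan and Methuku showed that the order costs at most a subpolynomial factor over the bound $O(m+nm^{1-1/t})$ for unordered copies. For $t=1$ an inverse Ackermann factor is unavoidable. They suggested, in the setting $m=n$, that an unbounded factor may be needed for every $t$.

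We prove that for rectangular matrices it is needed, and that it is far larger than for $t=1$. For each $t\ge2$ we give a pattern $A_t$ of row weight $t$ with $\ex(n^t,n,A_t)\ge n^t2^{\Omega(\sqrt{\log n})}$. For $t=2$ the exponent $1/2$ of the logarithm is sharp: for every pattern of row weight two and every shape of the host, the factor is at most $2^{(\log m)^{1/2+o(1)}}$. This also improves the upper bound for square matrices and for ordered graphs. We do not decide whether an unbounded factor is needed when $m=n$.
\end{abstract}

\section{Introduction}

All matrices have entries in $\{0,1\}$, logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The {\em weight} of a row or of a matrix is its number of ones, and the {\em row weight} of a matrix is the largest weight of a row. A row {\em covers} a set of columns if it has a one in each of them. Implicit constants depend only on $t$ and the forbidden pattern, unless we say otherwise.

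A matrix $M$ {\em contains} a pattern $A$ if $A$ can be obtained from $M$ by deleting rows and columns and changing ones to zeros. Otherwise $M$ is {\em $A$-free}. We write $\ex(m,n,A)$ for the largest weight of an $A$-free matrix with $m$ rows and $n$ columns. If the rows and columns may also be permuted, this is the Tur\'an problem for a bipartite graph, and the basic result for bounded row weight is the following.

\medskip
\noindent{\bf Theorem A.} (F\"uredi~\cite{F}; Alon, Krivelevich and Sudakov~\cite{AKS}) {\em Let $A$ have row weight at most $t$. An $m\times n$ matrix that contains no matrix obtained by permuting the rows and columns of $A$ has weight $O(m+nm^{1-1/t})$.}
\medskip

Theorem A is usually stated for $m=n$; we recall in Section~\ref{upperproof} why it holds for all shapes. Methuku and Tomon~\cite{MT} conjectured that the exponent survives when the order is prescribed, and this was proved by Janzer, Janzer, Magnan and Methuku.

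\medskip
\noindent{\bf Theorem B.} (Janzer, Janzer, Magnan and Methuku~\cite{JJMM}) {\em If $A$ has row weight at most $t$, then $\ex(n,n,A)\le n^{2-1/t+o(1)}$.}
\medskip

For $t=1$ the error term is understood through Davenport--Schinzel sequences. It can be of order $\alpha(n)$, where $\alpha$ is the inverse Ackermann function (Hart and Sharir~\cite{HS}, F\"uredi and Hajnal~\cite{FH}), and it never exceeds $2^{\alpha(n)^{O(1)}}$ (see Keszegh~\cite{K}). On this evidence it is suggested in~\cite{JJMM} that the error term may be necessary for all $t$. However, the same paper removes it for every $t\ge2$ and a large class of patterns, which for $t=1$ would include all patterns (see Section~\ref{partitesec}). To our knowledge, no example with $t\geq 2$ was known in which the order invalidates the bound of Theorem A, for any shape of the host.

We give such examples for every $t\ge2$. The hosts have $m=n^t$ rows. This is the shape at which the two terms of Theorem A balance, and for $t=1$ it is the shape of the Davenport--Schinzel problem.

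\begin{definition}\label{patterndef}
Let $t\ge2$ and let $p$ be the smallest prime dividing $t$. For $j\in[p]$ put $W_j=\{j,\dots,j+t-1\}$. Then $A_t$ is the $3p\times(t+p-1)$ matrix whose rows, from top to bottom, are the indicator vectors of
\[ W_1,\dots,W_p,\quad W_1,\dots,W_p,\quad W_1,\dots,W_p. \]
\end{definition}

Thus $A_t$ has six rows whenever $t$ is even. For instance, the rows of $A_2$ are
\[ 110,\quad 011,\quad 110,\quad 011,\quad 110,\quad 011. \]

\begin{thm}\label{lower}
For every $t\ge2$ and all sufficiently large $n$,
\[ \ex(n^t,n,A_t)\ \ge\ \frac{1}{2t^2}\; n^t\, 2^{\sqrt{(\log n)/t}}. \]
\end{thm}

Theorem A gives $O(n^t)$ for this shape. So passing from $t=1$ to $t=2$ raises the cost of the order from a function of $\alpha(n)$ to more than every power of $\log n$.

We complement this with an upper bound. Let $R_t(b;c)$ be the least $\rho$ such that every $c$-coloring of the $t$-subsets of $[\rho]$ has a monochromatic set of size $b$. Adding zero columns to a pattern cannot decrease its extremal function, so the assumption $b\ge t$ below is harmless.

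\begin{thm}\label{upper}
Let $b\ge t\ge2$, and let $A$ be an $a\times b$ matrix of row weight at most $t$. For every integer $q\ge2$,
\begin{equation}\label{general}
\ex(m,n,A)\ \le\ R_t\bigl(b;\,4q\lceil\log q\rceil^a\bigr)\cdot\Bigl(m+\lceil m^{1/q}\rceil^{4^a}\,n\,m^{1-1/t}\Bigr).
\end{equation}
In particular, if $t=2$ and $m\ge16$, then
\begin{equation}\label{two}
\ex(m,n,A)\ \le\ \bigl(m+n\sqrt m\,\bigr)\cdot 2^{O\left(\sqrt{\log m}\,(\log\log m)^{a+1}\right)}.
\end{equation}
\end{thm}

Together the two theorems show that
\begin{equation}\label{sharp}
\ex(n^2,n,A)=n^2\,2^{(\log n)^{1/2+o(1)}}
\end{equation}
for every pattern $A$ of row weight two that contains $A_2$.

\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item The suggestion in~\cite{JJMM} concerns square matrices, and in that form it remains open. We do not know a pattern of row weight $t\ge2$ for which $\ex(n,n,A)/n^{2-1/t}$ is unbounded.

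\item The bound of Theorem A also fails when its second term dominates. For every $C$ there is $\varepsilon>0$ such that $\ex(m,n,A_t)\ge Cnm^{1-1/t}$ for infinitely many pairs $(m,n)$ with $n\ge m^{1/t+\varepsilon}$; see the end of Section~\ref{construction}.

\item The proof of Theorem~\ref{upper} follows the proof of Theorem B, which colors $t$-sets of columns by the levels of a depth-$q$ tree at which their covering rows branch. That coloring has order $q^a$ colors, and for $t=2$ it leads to a power of $\log m$ in the exponent that tends to $1$ as $a$ grows. Our addition is a second, dyadic, decomposition of the set of levels, which reduces the number of colors to $q^{1+o(1)}$.

\item The function $2^{\sqrt{\log n}}$ has appeared for forbidden patterns before, in the lower bound of Pettie and Tardos~\cite{PeT} for acyclic patterns in square matrices. Gishboliner and Li~\cite{GL} recently proved that all acyclic patterns have extremal function $n^{1+o(1)}$. Geneson and Pettie~\cite{GP} list the growth rates known in that range.

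\item For $t\ge3$ the hypergraph Ramsey number makes~(\ref{general}) much larger than the lower bound. We do not know whether the analog of~(\ref{sharp}) holds.
\end{itemize}

\subsection{Applications}

\subsubsection{Ordered graphs}

An ordered graph is {\em interval bipartite} if its vertex set splits into two intervals, neither of which spans an edge. Let $\ex_<(n,H)$ be the largest number of edges in an ordered graph on $n$ vertices with no order-preserving copy of $H$. The next result sharpens the bound $n^{3/2+o(1)}$ of~\cite{JJMM}.

\begin{thm}\label{graphs}
Let $H$ be an interval bipartite ordered graph in which all vertices of one of the two intervals have degree at most two. Then
\[ \ex_<(n,H)\le n^{3/2}\,2^{(\log n)^{1/2+o(1)}}. \]
\end{thm}

\subsubsection{Taller matrices}

The extra factor in Theorem~\ref{lower} disappears once the number of rows exceeds $n^t$ by a power of $n$.

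\begin{thm}\label{taller}
Let $t\ge2$ and $\varepsilon>0$, and let $A$ have row weight at most $t$. There is $C=C(A,t,\varepsilon)$ such that $\ex(m,n,A)\le Cm$ whenever $n^t\le m^{1-\varepsilon}$.
\end{thm}

\subsubsection{Column-partite patterns}\label{partitesec}

Following~\cite{MT}, call $A$ {\em column-$t$-partite} if its columns can be split into $t$ intervals so that no row has two ones in the same interval. For $t\ge2$ these patterns satisfy $\ex(n,n,A)=O(n^{2-1/t})$ by~\cite{JJMM}. We record a version of this for all shapes.

\begin{thm}\label{partite}
Let $t\ge2$ and let $A$ be column-$t$-partite. There is $C=C(A,t)$ such that for $m\ge16$,
\[ \ex(m,n,A)=O\bigl(m(\log m)^C+nm^{1-1/t}\bigr). \]
\end{thm}

At $m=n^t$, therefore, the extremal function of $A_t$ exceeds that of every column-$t$-partite pattern by a factor $2^{\Omega(\sqrt{\log n})}$. In this sense the two classes of patterns in~\cite{JJMM} really do behave differently.

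\medskip

Section~\ref{construction} contains the construction and the proof of Theorem~\ref{lower}. Theorem~\ref{upper} is proved in Section~\ref{upperproof}, and Theorems~\ref{graphs}--\ref{partite} in Section~\ref{appproof}.

\section{Construction}\label{construction}

Fix $t\ge2$ and let $p$ be its smallest prime divisor. We use the incidences between points and graphs of polynomials over a finite field. These are a standard source of extremal matrices; Wellman and Pettie~\cite{WP}, for example, use them for Davenport--Schinzel sequences. We restrict the abscissas and order the polynomials so that the rows covering a set of $t$ columns all separate at one level of a tree. For $t=2$ this level is the first position at which two binary words differ, which is the familiar coloring of pairs with no monochromatic triangle.

\medskip
\noindent{\bf Construction 1:} {\em For positive integers $k,N,D$ with $kN\le D$, an $A_t$-free matrix $M(k,N,D)$ with $p^{k+tD}$ rows and $2^Np^D$ columns, in which every row has weight $2^N$.}
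\smallskip

Let $\F$ be the field of order $p^D$, and choose $\theta\in\F$ such that $1,\theta,\dots,\theta^{D-1}$ is a basis of $\F$ over $\F_p$. Let $B$ be the $\F_p$-span of $1,\theta,\dots,\theta^{k-1}$, and put $\theta_h=\theta^{k(h-1)}$ for $h\in[N]$. Since $kN\le D$, every $y\in\F$ has a unique expression
\[ y=\sum_{h=1}^N [y]_h\,\theta_h+y' \]
with $[y]_h\in B$ and with $y'$ in the span of $\{\theta^i: kN\le i<D\}$. We call $[y]_1,\dots,[y]_N$ the {\em digits} of $y$. Each digit is an $\F_p$-linear function of $y$. Fix a linear order on $B$ in which $0<1$, and order $B^N$ lexicographically. Let
\[ U=\Bigl\{\sum_{h\in S}\theta_h : S\subseteq[N]\Bigr\}. \]
Then $|U|=2^N$, an element of $U$ is determined by its digits, and these digits lie in $\{0,1\}$. Moreover,
\begin{equation}\label{digit}
[\beta u]_h=\beta\,[u]_h\qquad\mbox{for all }\beta\in B,\ u\in U,\ h\in[N].
\end{equation}

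The columns of $M(k,N,D)$ are the points $(u,w)\in U\times\F$, ordered by the digit sequence of $u$. The rows are the polynomials
\[ f(x)=f_tx^t+f_{t-1}x^{t-1}+\dots+f_0,\qquad f_t\in B,\quad f_0,\dots,f_{t-1}\in\F. \]
The {\em key} of $f$ is the digit sequence of $f_{t-1}$, and the rows are ordered by their keys. In both orders ties are broken arbitrarily. Row $f$ has a one in column $(u,w)$ exactly when $f(u)=w$. The dimensions and the row weights are as stated, so it remains to show that the matrix is $A_t$-free.

For a set $e$ of columns, let $\sigma_h(e)$ be the number of $(u,w)\in e$ with $[u]_h=1$.

\begin{lem}\label{keys}
Suppose that two distinct rows $f$ and $g$ cover a set $e$ of $t$ columns. Then for each $h\in[N]$, the keys of $f$ and $g$ agree in position $h$ if and only if $p$ divides $\sigma_h(e)$.
\end{lem}

\begin{proof}
The points of $e$ lie on the graph of $f$, so their abscissas $u_1,\dots,u_t$ are distinct. They are roots of the nonzero polynomial $f-g$, which has degree at most $t$. Hence
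\[ f-g=\beta(x-u_1)\cdots(x-u_t),\qquad\mbox{where }\beta=f_t-g_t\in B\setminus\{0\}. \]
Comparing the coefficients of $x^{t-1}$ gives $f_{t-1}-g_{t-1}=-\beta(u_1+\dots+u_t)$. By linearity and~(\ref{digit}),
\[ [f_{t-1}]_h-[g_{t-1}]_h=-\sigma_h(e)\,\beta. \]
This is zero exactly when $p$ divides $\sigma_h(e)$.
\end{proof}

\begin{lem}\label{free}
The matrix $M(k,N,D)$ is $A_t$-free.
\end{lem}

\begin{proof}
Suppose that there is a copy of $A_t$ on columns $c_1<\dots<c_{t+p-1}$. Let $u_i$ be the abscissa of $c_i$, and let $e_j=\{c_i:i\in W_j\}$ for $j\in[p]$. Some row covers both $c_1$ and $c_2$, so $u_1\ne u_2$. Let $h$ be the first position in which the digit sequences of $u_1,\dots,u_{t+p-1}$ do not all agree. For $i<h$ we have $\sigma_i(e_j)\in\{0,t\}$, and so
\begin{equation}\label{early}
p\mid\sigma_i(e_j)\qquad\mbox{for all }i<h\mbox{ and }j\in[p].
\end{equation}
By the order of the columns, there is $s$ with $1\le s\le t+p-2$ such that $[u_i]_h=0$ for $i\le s$ and $[u_i]_h=1$ for $i>s$. Therefore
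\[ \sigma_h(e_j)=\min\{t,\max\{0,z_j\}\},\qquad\mbox{where }z_j=j+t-1-s. \]

We claim that there are $j,j'\in[p]$ with
\begin{equation}\label{twowindows}
p\mid\sigma_h(e_j)\qquad\mbox{and}\qquad p\nmid\sigma_h(e_{j'}).
\end{equation}
One of the $p$ consecutive integers $z_1,\dots,z_p$, say $z_j$, is a multiple of $p$. Then so is $\sigma_h(e_j)\in\{0,z_j,t\}$. Next, $z_1\le t-1$ and $z_p\ge1$. If $z_1\le1$, then $z_{j'}=1$ for some $j'$, and $\sigma_h(e_{j'})=1$. Otherwise $1<z_1<z_2\le t$, so $\sigma_h(e_1)$ and $\sigma_h(e_2)$ are consecutive integers, and one of them is not a multiple of $p$. This proves~(\ref{twowindows}).

In $A_t$, the three rows given by $W_j$ alternate with the three rows given by $W_{j'}$. So the copy has rows $f<g<g'<f'$ such that $f$ and $f'$ cover $e_j$, while $g$ and $g'$ cover $e_{j'}$. By Lemma~\ref{keys}, (\ref{early}) and~(\ref{twowindows}), the keys of $f$ and $f'$ agree in positions $1,\dots,h$. As the order is lexicographic, the keys of all rows between $f$ and $f'$ agree in these positions too. But Lemma~\ref{keys} and~(\ref{twowindows}) show that the keys of $g$ and $g'$ differ in position $h$, a contradiction.
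\end{proof}

\noindent{\bf Proof of Theorem~\ref{lower}.} Let $n$ be large and put
\[ N=\Bigl\lfloor\sqrt{(\log n)/t}-\log p\Bigr\rfloor. \]
Let $D$ be the largest integer with $2^Np^D\le n$, and let $k$ be the largest integer with $p^{k+tD}\le n^t$. Then $2^N\le n/p^D<2^Np$, and hence
\[ 2^{tN}/p<p^k<(2^Np)^t. \]
In particular $N$, $D$ and $k$ are positive for large $n$. Write $\lambda=N+\log p$, so that $t\lambda^2\le\log n$. We have $k\log p<t\lambda$ and $D\log p>\log n-\lambda$. Since $tN+1\le t\lambda$,
\[ kN\log p\ <\ tN\lambda\ \le\ t\lambda^2-\lambda\ \le\ \log n-\lambda\ <\ D\log p. \]
Thus $kN\le D$, and Construction 1 applies.

Add zero rows and columns to $M(k,N,D)$ to obtain an $n^t\times n$ matrix. It is still $A_t$-free, because $A_t$ has no zero row or column. Its weight is
\[ 2^Np^{k+tD}\ >\ \frac{2^Nn^t}{p}\ \ge\ \frac{n^t\,2^{\sqrt{(\log n)/t}}}{2p^2}. \]
As $p\le t$, the theorem follows. \qed

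\medskip

For the second remark after Theorem~\ref{upper}, fix $k$ with $p^{k/t}\ge C$, take $D=kN$, and let $N\to\infty$. The matrix has $m=p^{k+tD}$ rows and $n=2^Np^D$ columns, and its weight is
\[ 2^Nm=p^{k/t}\,n\,m^{1-1/t}. \]
Here $\log n/\log m\to 1/t+1/(tk\log p)$, so any $\varepsilon<1/(tk\log p)$ will do.

\section{Proof of Theorem~\ref{upper}}\label{upperproof}

Order the words in $[Q]^q$ lexicographically. For distinct words $x$ and $y$, let $\ell(x,y)$ be the first position in which they differ. For $x\in S\subseteq[Q]^q$ put
\[ L(x,S)=\{\ell(x,y):y\in S\setminus\{x\}\}. \]
The first lemma is from~\cite{JJMM}. We include a proof for completeness.

\begin{lem}\label{branch}
Let $S\subseteq[Q]^q$ and $d\ge0$. At most $Q^d$ words $x\in S$ have $|L(x,S)|\le d$.
\end{lem}

\begin{proof}
We may assume that $S$ is nonempty. Generate a word of $S$ from left to right, choosing each letter uniformly among those that keep the word a prefix of a member of $S$. On the way to $x$, there is more than one choice only at the positions in $L(x,S)$. So $x$ is generated with probability at least $Q^{-|L(x,S)|}$, and the lemma follows.
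\end{proof}

For a word $x$ and $J\subseteq[q]$, define
\[ I^+(x,J)=\{y>x:\ell(x,y)\in J\},\qquad I^-(x,J)=\{y<x:\ell(x,y)\in J\}. \]
The function $\ell(x,\cdot)$ is monotone on each side of $x$. Hence, for either sign $\epsilon$, the map $J\mapsto I^\epsilon(x,J)$ takes disjoint intervals of positions to disjoint, possibly empty, intervals of words.

The next lemma is a simple form of the interval chain bounds of Alon, Kaplan, Nivasch, Sharir and Smorodinsky~\cite{AKNSS}. By an {\em $a$-frame} in $[q]$ we mean a collection of $a$ pairwise disjoint nonempty intervals.

\begin{lem}\label{frames}
For $q\ge2$ and $a\ge1$ there is a family $\mathcal F$ of at most $2q\lceil\log q\rceil^a$ $a$-frames in $[q]$ such that every $S\subseteq[q]$ with $|S|>4^{a-1}$ meets all intervals of some frame in $\mathcal F$.
\end{lem}

\begin{proof}
Let $g=\lceil\log q\rceil$, and identify $[q]$ with the first $q$ words of $[2]^g$. Let $\mathcal F$ consist of the $a$-frames of the form
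\[ \bigl\{I^\epsilon(x,\{i\})\cap[q] : i\in T\bigr\}, \]
where $x\in[q]$, $\epsilon$ is a sign, and $T$ is an $a$-subset of $[g]$. There are at most $2qg^a$ of them. If $|S|>2^{2a-2}$, then Lemma~\ref{branch} gives $x\in S$ with $|L(x,S)|\ge2a-1$. For one of the two signs $\epsilon$, the set $S$ then meets $I^\epsilon(x,\{i\})$ for at least $a$ values of $i$.
\end{proof}

A {\em flag} of a matrix is a pair $(r,e)$, where $e$ is a set of $t$ columns and $r$ is a row covering $e$.

\begin{lem}\label{coloring}
Let $q\ge2$, $a\ge1$ and $Q^q\ge m$, and put $c=4q\lceil\log q\rceil^a$. The flags of any $m\times n$ matrix can be partially colored with $c$ colors so that the following hold.
\begin{itemize}
\item[(i)] At most $Q^{4^a}n^t$ flags are uncolored.
\item[(ii)] For every row $r$ and every color $\chi$ used on a flag of $r$, there are intervals of rows $I_1<\dots<I_a$ such that whenever $(r,e)$ has color $\chi$, each $I_i$ contains a row covering $e$.
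\end{itemize}
\end{lem}

\begin{proof}
Identify the rows with the first $m$ words of $[Q]^q$, and let $S_e$ be the set of rows covering $e$. Leave $(r,e)$ uncolored if $|L(r,S_e)|\le4^a$. Lemma~\ref{branch}, applied to each $e$, gives (i).

For any other flag $(r,e)$, there is a sign $\epsilon$ such that
\[ S=\bigl\{j\in[q] : S_e\cap I^\epsilon(r,\{j\})\ne\emptyset\bigr\} \]
has more than $4^{a-1}$ elements. Choose a frame $F$ from the family $\mathcal F$ of Lemma~\ref{frames} all of whose intervals meet $S$, and give $(r,e)$ the color $(\epsilon,F)$. There are at most $2|\mathcal F|\le c$ colors. The sets $I^\epsilon(r,J)$ with $J\in F$ give $a$ disjoint intervals of rows. They depend only on $r$ and the color, and each of them meets $S_e$. Listing them in increasing order proves (ii).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{upper}.} Let $M$ be an $A$-free $m\times n$ matrix, and let $w_r$ be the weight of row $r$. Color the flags of $M$ by Lemma~\ref{coloring} with $Q=\lceil m^{1/q}\rceil$, and put $\rho=R_t(b;c)$.

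We claim that every set of $\rho$ columns covered by a row $r$ has a $t$-subset $e$ with $(r,e)$ uncolored. If not, there are columns $c_1<\dots<c_b$ all of whose $t$-subsets form flags of the same color with $r$. Let $I_1<\dots<I_a$ be the intervals given by (ii). For each $i\in[a]$, the set $\{c_j:A(i,j)=1\}$ lies in a $t$-subset of these columns, so it is covered by some row $r_i\in I_i$. Then $r_1<\dots<r_a$ and $c_1<\dots<c_b$ carry a copy of $A$. This proves the claim.

By averaging over sets of $\rho$ columns, a row with $w_r\ge\rho$ has at least
\[ \binom{w_r}{t}\Big/\binom{\rho}{t}\ \ge\ (w_r/\rho)^t \]
uncolored flags. So (i) and H\"older's inequality give
\begin{equation}\label{holder}
\sum_r w_r\ \le\ \rho m+m^{1-1/t}\Bigl(\sum_{r:\,w_r\ge\rho}w_r^t\Bigr)^{1/t}\ \le\ \rho m+\rho\,Q^{4^a/t}\,n\,m^{1-1/t}.
\end{equation}
This implies~(\ref{general}).

Now let $t=2$ and $m\ge16$, and take $q=\lceil\sqrt{\log m}\,\rceil$. Then $\log Q\le\sqrt{\log m}+1$ and $c=O(\sqrt{\log m}\,(\log\log m)^a)$. The classical estimate $R_2(b;c)\le c^{bc}$ yields
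\[ \log\rho\le bc\log c=O\bigl(\sqrt{\log m}\,(\log\log m)^{a+1}\bigr), \]
and~(\ref{two}) follows. \qed

\medskip

The same count gives Theorem A for all shapes. Let $A$ be $a\times b$ with $b\ge t$, and call a flag $(r,e)$ poor if fewer than $a$ rows cover $e$. There are at most $an^t$ poor flags. If a row covers $b$ columns and forms no poor flag with them, then distinct rows for an unordered copy of $A$ can be chosen greedily. Otherwise the argument for~(\ref{holder}), with $b$ in place of $\rho$, bounds the weight by $bm+ba^{1/t}nm^{1-1/t}$.

\section{Proofs of Theorems~\ref{graphs} -- \ref{partite}}\label{appproof}

\noindent{\bf Proof of Theorem~\ref{graphs}.} Let $A_H$ be the bipartite adjacency matrix of $H$, with rows and columns in the order inherited from $H$. Pach and Tardos~\cite{PaT} proved that
\[ \ex_<(n,H)=O\bigl(\ex(2n,2n,A_H)\log 2n\bigr). \]
Either $A_H$ or its transpose has row weight at most two, and the two have the same extremal function for square hosts. Now apply~(\ref{two}); the factor $\log 2n$ is absorbed by the error term. \qed

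\medskip

\noindent{\bf Proof of Theorem~\ref{taller}.} We may assume that $A$ is $a\times b$ with $b\ge t$. Fix $q\ge\max\{2,4^at/\varepsilon\}$ in~(\ref{general}). The Ramsey number is then a constant. Since $\lceil m^{1/q}\rceil\le2m^{1/q}$ and $n\le m^{(1-\varepsilon)/t}$,
\[ \lceil m^{1/q}\rceil^{4^a}\,n\,m^{1-1/t}\ \le\ 2^{4^a}m^{\varepsilon/t}\,m^{(1-\varepsilon)/t}\,m^{1-1/t}\ =\ 2^{4^a}m, \]
as required. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{partite}.} We may assume that $A$ is $a\times b$ with $b\ge2$. Put $\eta=b^{1-t}\le1/2$. We use two known results on $t$-uniform hypergraphs.

The first is the partition theorem of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite[Theorem 1.2]{FJKMV}, in the case of $t$ parts and exponent $t-1/2$. There is $\gamma=\gamma(t)>0$ such that every ordered $t$-graph with $w\geq t$ vertices and $dw^{t-1/2}$ edges has, for some $x\in[w]$, intervals $X_1<\dots<X_t$ of size at most $x$ and at least $\gamma dx^{t-1/2}$ edges with one vertex in each $X_i$.

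The second is due to Erd\H os~\cite{E}. There is $K=K(b,t)$ such that every $t$-graph with at most $tx$ vertices and more than $Kx^{t-\eta}$ edges contains a complete $t$-partite $t$-graph with classes of size $b$.

Let $M$ be an $A$-free $m\times n$ matrix with row weights $w_r$. Apply Lemma~\ref{coloring} with $Q=2$ and $q=\lceil\log m\rceil$, so that $c=O(\log^2m)$. The rows with $w_r<t$ have total weight at most $tm$. Among the other rows, consider those in which at least half of the flags are uncolored. By (i), the sum of $\binom{w_r}{t}$ over these rows is $O(n^t)$. By H\"older's inequality their total weight is $O(nm^{1-1/t})$.

Let $r$ be any remaining row, and write $w=w_r$ and $\delta=1/(2ct^t)$. Some color occurs on at least $\binom wt/(2c)\ge\delta w^t$ flags of $r$. These flags define an ordered $t$-graph $G$ on the $w$ columns covered by $r$. The partition theorem gives $x\le w$ and intervals $X_1<\dots<X_t$ of size at most $x$ that span a $t$-partite subgraph $G'$ of $G$ with at least $\gamma\delta w^{1/2}x^{t-1/2}$ edges.

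Suppose that $G'$ contains a complete $t$-partite $t$-graph with classes of size $b$. Two vertices of one class extend the same $(t-1)$-set to an edge, so they lie in the same $X_i$. The classes can therefore be labeled $V_1<\dots<V_t$. Map the $i$th interval of columns of $A$ into $V_i$, preserving the order. The ones of each row of $A$ are then mapped into an edge of $G$, and (ii) supplies rows that complete a copy of $A$. This is a contradiction.

Hence $\gamma\delta w^{1/2}x^{t-1/2}\le Kx^{t-\eta}$. Since $x\le w$ and $\eta\le1/2$,
\[ \gamma\delta w^{1/2}\le Kx^{1/2-\eta}\le Kw^{1/2-\eta}, \]
and so $w\le(K/(\gamma\delta))^{1/\eta}=O((\log m)^{2/\eta})$. Summing over the remaining rows proves the theorem with $C=2b^{t-1}$. \qed

\begin{thebibliography}{99}

\bibitem{AKNSS} N. Alon, H. Kaplan, G. Nivasch, M. Sharir and S. Smorodinsky, Weak $\epsilon$-nets and interval chains, {\em J. ACM} 55 (2008), Article 28.

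\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, {\em Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, {\em Israel J. Math.} 2 (1964), 183--190.

\bibitem{F} Z. F\"uredi, On a Tur\'an type problem of Erd\H os, {\em Combinatorica} 11 (1991), 75--79.

\bibitem{FH} Z. F\"uredi and P. Hajnal, Davenport--Schinzel theory of matrices, {\em Discrete Math.} 103 (1992), 233--251.

\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Partitioning ordered hypergraphs, {\em J. Combin. Theory Ser. A} 177 (2021), 105300.

\bibitem{GP} J. Geneson and S. Pettie, Classification of forbidden 0--1 patterns by their extremal function, arXiv:2611.23333.

\bibitem{GL} L. Gishboliner and X. Li, Extremal numbers of acyclic matrices, arXiv:2609.20726.

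\bibitem{HS} S. Hart and M. Sharir, Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes, {\em Combinatorica} 6 (1986), 151--177.

\bibitem{JJMM} B. Janzer, O. Janzer, V. Magnan and A. Methuku, Tight general bounds for the extremal numbers of 0--1 matrices, {\em Int. Math. Res. Not.} (2024); arXiv:2403.04728.

\bibitem{K} B. Keszegh, On linear forbidden submatrices, {\em J. Combin. Theory Ser. A} 116 (2009), 232--241.

\bibitem{MT} A. Methuku and I. Tomon, Bipartite Tur\'an problems for ordered graphs, {\em Combinatorica} 42 (2022), 895--911.

\bibitem{PaT} J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, {\em Israel J. Math.} 155 (2006), 359--380.

\bibitem{PeT} S. Pettie and G. Tardos, A refutation of the Pach--Tardos conjecture for 0--1 matrices, in {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem{WP} J. Wellman and S. Pettie, Lower bounds on Davenport--Schinzel sequences via rectangular Zarankiewicz matrices, {\em Discrete Math.} 341 (2018), 1987--1993.

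\end{thebibliography}

\end{document}
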